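\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{PropositionA}{Proposition}
\renewcommand{\thePropositionA}{\Alph{PropositionA}}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ow}{\omega}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}

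\begin{document}
\title{Classification of real Lagrangians up to Lagrangian cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim proved that the real Lagrangians of a closed symplectic manifold all lie in one smooth cobordism class. We classify them up to Lagrangian cobordism. A complete set of invariants is given by mod 2 Chern numbers twisted by the involution. In particular, two antisymplectic involutions with the same action on mod 2 cohomology have Lagrangian cobordant fixed point sets. The mod 2 homology class alone is a complete invariant in ambient dimension at most 10, and in no higher dimension. We also prove the converse of Kim's theorem, and we find infinitely many homotopy types of real Lagrangians in $T^4\times S^2$ and in $K3\times S^2$.
\end{abstract}

\section{Introduction}\label{sec: intro}

Let $(M,\ow)$ be a closed connected symplectic manifold of dimension $2n\geqslant 2$. An \emph{antisymplectic involution} is a smooth map $R\colon M\to M$ with $R^2=\id$ and $R^*\ow=-\ow$. When its fixed point set
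$$
L=\Fix(R)
$$
is nonempty, it is a closed, possibly disconnected, Lagrangian submanifold. Lagrangians of this form are called \emph{real}.

Real Lagrangians are the symplectic counterparts of the real loci of projective varieties. They are the subject of the Arnold--Givental conjecture, for which a proof was recently given in \cite{BSWX}. Their classification was taken up by Kim \cite{Kim}, who used Conner--Floyd theory \cite{CF} to show that all real Lagrangians in $M$ have the same smooth cobordism class. Finer results have since been obtained for $S^2\times S^2$ \cite{Kim2}, for toric manifolds \cite{BKM} and for rational 4-manifolds \cite{KS}. For toric del Pezzo surfaces, Brendel--Kim--Moon \cite{BKM2} match the diffeomorphism type of $\Fix(R)$ with the action of $R$ on homology. For general $M$ we know of no classification result beyond Kim's theorem.

In this paper we replace smooth cobordism by Arnold's relation of \emph{Lagrangian cobordism}. As in \cite{Kim}, Lagrangian cobordisms are embedded, and they need not be orientable or monotone, see Section \ref{sec: lagcob}. Kim showed that real Lagrangians are unique up to this relation in $\C P^2$, but not in $S^2\times S^2$. We give the classification in every closed symplectic manifold.

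Let $I=(i_1,\dots,i_r)$ be a possibly empty partition with $|I|=i_1+\dots+i_r\leqslant n$, and let $c_I(M)$ be the mod 2 reduction of the product $c_{i_1}(M)\cdots c_{i_r}(M)$ of Chern classes. We define the \emph{twisted Chern numbers} of $R$ by
$$
c_I(R;x)=\big\langle c_I(M)\cup x\cup R^*x,\,[M]\big\rangle\in\Z_2,\qquad x\in H^{n-|I|}(M;\Z_2).
$$

\begin{maintheorem}
Two real Lagrangians $\Fix(R_0)$ and $\Fix(R_1)$ in a closed symplectic manifold $M$ are Lagrangian cobordant if and only if $c_I(R_0;x)=c_I(R_1;x)$ for all $I$ and $x$. In particular, they are Lagrangian cobordant whenever $R_0$ and $R_1$ induce the same map on $H^*(M;\Z_2)$.
\end{maintheorem}

For example, every real Lagrangian in $\C P^n$ is Lagrangian cobordant to $\R P^n$, and uniqueness also holds in the Grassmannians $\Gr_k(\C^m)$ with $m\neq 2k$, see Corollary \ref{cor: unique}. The theorem fails for monotone cobordisms, see Example~\ref{ex: grass}.

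The proof has two parts. Theorem \ref{thm: identity} is the identity
\begin{equation}\label{eq: identity}
\big\langle w_I(L)\cup x|_L,\,[L]\big\rangle=c_I(R;x).
\end{equation}
For $|I|=n$ and $x=1$ the right-hand side does not involve $R$, and \eqref{eq: identity} gives Kim's theorem. For $I=\emptyset$ it is a lemma of Arnold \cite{Arn71}. Related identities for Real vector bundles appear in \cite{OT}. Theorem \ref{thm: flexible} says that the left-hand sides of \eqref{eq: identity} classify all closed Lagrangians in $M$ up to Lagrangian cobordism. For Lagrangian immersions in $\R^{2n}$ this is due to Audin \cite{Aud}, who also studied cotangent bundles \cite{Aud2}. The reduction to homotopy theory that we use is due to Eliashberg \cite{Eli} for exact $\ow$ and to Rathel-Fournier \cite{RF}, who treats oriented immersions, for general $\ow$. What we add to it is the computation in the unoriented case.

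Kim distinguishes the two real Lagrangians of $S^2\times S^2$ by their $\Z_2$-homology classes. One may hope that this class is the only invariant. We determine the dimensions in which this is true.

\begin{PropositionA}\label{prop: A}
Suppose that $\dim M\leqslant 10$, or that $\dim M=12$ and $H^1(M;\Z_2)=0$. Then two real Lagrangians in $M$ are Lagrangian cobordant if and only if they are $\Z_2$-homologous. This conclusion fails for some $M$ in every dimension $2n\geqslant 12$, and for a simply connected $M$ of dimension $14$.
\end{PropositionA}

We then ask what can be said about real Lagrangians as abstract manifolds. Kim's theorem turns out to be the only general relation among finitely many of them.

\begin{PropositionA}\label{prop: B}
Let $L_1,\dots,L_r$ be nonempty closed manifolds of dimension $n\geqslant 1$. There is a closed connected symplectic manifold containing real Lagrangians diffeomorphic to each of $L_1,\dots,L_r$ if and only if these manifolds are pairwise cobordant.
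\end{PropositionA}

If $\dim M\leqslant 4$, the Smith inequality $\dim H_*(L;\Z_2)\leqslant\dim H_*(M;\Z_2)$ leaves finitely many diffeomorphism types of real Lagrangians in $M$. Finiteness fails in every higher dimension, even within one Lagrangian cobordism class.

\begin{PropositionA}\label{prop: C}
Let $X$ be the standard symplectic torus $T^4$, or a $K3$ surface with a suitable K\"ahler form. Then the symplectic product $X\times S^2$ contains infinitely many pairwise non-homotopy equivalent connected real Lagrangians, whose involutions all induce the same map on integral cohomology. The same holds for $X\times S^2\times\C P^m$ for every $m\geqslant 1$.
\end{PropositionA}

We do not know whether this can happen in a monotone symplectic manifold.

\subsubsection*{Organization of the paper}
Section \ref{sec: tools} collects the tools from cobordism theory and equivariant cohomology. Section \ref{sec: proof} contains the proof of the main theorem and its first consequences. Propositions \ref{prop: A}, \ref{prop: B} and \ref{prop: C} are proved in Section \ref{sec: classification}.

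\section{Cobordisms and cohomology of involutions}\label{sec: tools}

From now on, homology and cohomology have coefficients in $\Z_2$ unless others are shown. All cobordisms are compact and unoriented.

\subsection{Lagrangian cobordisms}\label{sec: lagcob}
Put
$$
Z=[0,1]\times\R\times M,\qquad \Omega=(ds\wedge dt)\oplus\ow .
$$
Closed Lagrangians $L_0,L_1\subset M$ are \emph{Lagrangian cobordant} \cite{Arn80} if there is a compact Lagrangian submanifold $V\subset Z$ with $\p V=V\cap\p Z$ which, for some $\epsilon>0$, equals $[0,\epsilon)\times\{0\}\times L_0$ over $\{s<\epsilon\}$ and $(1-\epsilon,1]\times\{0\}\times L_1$ over $\{s>1-\epsilon\}$.

The projection $V\to M$ then shows that $L_0$ and $L_1$ define the same element of the singular cobordism group $\mathfrak N_n(M)$. This in turn implies that the numbers $\langle w_I(L_j)\cup x|_{L_j},[L_j]\rangle$ with $x\in H^*(M)$ do not depend on $j$, see \cite[Section 17]{CF}.

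We construct cobordisms with the relative $h$-principle of Gromov \cite{Gro} and Lees \cite{Lees}, in the form stated in \cite[Section 2.2]{RF}.

\begin{theorem}[Gromov--Lees]\label{thm: hprinciple}
Let $F$ be a smooth map from a manifold $W$ to a symplectic manifold $(Y,\Omega)$, covered by a bundle monomorphism $\phi\colon TW\to TY$ with Lagrangian images. Suppose that $\phi=dF$ near a closed subset $C\subset W$, and that $[F^*\Omega]=0$ in $H^2(W,C;\R)$. Then there is a Lagrangian immersion $W\to Y$ which agrees with $F$ on $C$.
\end{theorem}

Suppose that $V$ is only immersed, but has the above form near $\p Z$. After a small Lagrangian perturbation away from $\p Z$, its only singularities are finitely many transverse double points. Polterovich's surgery \cite{Pol} removes each of them inside a small Darboux ball. Hence an immersed Lagrangian cobordism between embedded Lagrangians yields an embedded one. This observation is well known, compare \cite{Che}.

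\subsection{The stable Lagrangian Grassmannian}
Let $\gamma$ be a stable real vector bundle over a space $B$, normalized to have virtual rank $0$. We write $B^{-\gamma}$ for the Thom spectrum of $-\gamma$ and $\Phi\in H^0(B^{-\gamma})$ for its Thom class. By the Pontryagin--Thom theorem \cite[Chapter II]{Stong}, $\pi_n(B^{-\gamma})$ is the cobordism group of closed $n$-manifolds $N$ with a map $g\colon N\to B$ and a stable isomorphism $TN\cong g^*\gamma$. For $y\in H^n(B)$, the class $y\Phi$ takes the value $\langle g^*y,[N]\rangle$ on such an element.

Now let $\gamma$ be the tautological bundle over the stable Lagrangian Grassmannian $U/O$. By Borel \cite{Bor},
\begin{equation}\label{eq: UO}
H^*(U/O)=\Z_2[w_1,w_2,\dots]/(w_1^2,w_2^2,\dots),\qquad w_i=w_i(\gamma).
\end{equation}
We denote by $\cA$ the mod 2 Steenrod algebra and by $\sigma_m$ the $m$-th power sum of the Stiefel--Whitney roots of a bundle. The next lemma goes back to Smith--Stong \cite{SS} and Audin \cite{Aud}. We include the short proof.

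\begin{lemma}\label{lem: fibre}
Let $T_0=(U/O)^{-\gamma}$.
\begin{enumerate}[label=(\arabic*)]
\item There is a set $\cP$ of homogeneous polynomials in the $w_i$ such that $H^*(T_0)$ is a free $\cA$-module with basis $\{P\Phi\}_{P\in\cP}$. It satisfies
$$
\sum_{P\in\cP}z^{\deg P}=\prod_{\substack{m\text{ odd}\\ m\neq 2^j-1}}\frac1{1-z^m}=1+z^5+z^9+z^{10}+z^{11}+\cdots.
$$
\item The homology of $U/O$ with coefficients in $\Z[\frac12]$ twisted by $w_1$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The direct sum of Lagrangian subspaces makes $T_0$ a ring spectrum, so $H^*(T_0)$ is a connected $\cA$-module coalgebra. By Milnor--Moore \cite[Proposition 3.9 and Theorem 4.4]{MM}, it is free provided that $a\mapsto a\Phi$ is injective on the primitive elements of $\cA$. These are spanned by Milnor's derivations $Q_i$ of degree $m=2^{i+1}-1$, which satisfy $Q_i\xi=\xi^{m+1}$ on classes of degree one \cite{Mil}. The splitting principle gives
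$$
Q_i\Phi=\sigma_m(-\gamma)\Phi=\sigma_m(\gamma)\Phi .
$$
As $m$ is odd, Newton's formula shows that $\sigma_m\equiv w_m$ modulo decomposable elements. Thus $Q_i\Phi\neq0$ by \eqref{eq: UO}, and $H^*(T_0)$ is free. Its Poincar\'e series is
$$
\prod_{i\geqslant1}(1+z^i)=\prod_{m\text{ odd}}(1-z^m)^{-1}.
$$
Dividing by the Poincar\'e series $\prod_{j\geqslant1}(1-z^{2^j-1})^{-1}$ of $\cA$ gives the degrees of a basis.

(2) We have $U/O\simeq S^1\times SU/SO$, and $w_1$ is pulled back from the generator of $H^1(S^1)$. The twisted cellular complex of $S^1$ is multiplication by $2$ on $\Z[\frac12]$, which is acyclic. The claim follows from the K\"unneth formula.
\end{proof}

We fix such a set $\cP$ for the rest of the paper.

\subsection{Equivariant cohomology}
Let $G=\Z_2$ act on $M$ by an antisymplectic involution $R$, and let $L=\Fix(R)$. We write $H_G^*$ for Borel cohomology and $\bar\alpha\in H^*(M)$ for the ordinary class underlying $\alpha\in H^*_G(M)$. We have $H_G^*(L)=H^*(L)[u]$, where $u$ generates $H^1_G(\mathrm{pt})$. Note that $\bar u=0$.

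For $x\in H^k(M)$, Steenrod's external square \cite[Chapter VII]{SE} is a class in $H^{2k}_G(M\times M)$, where $G$ interchanges the factors. Its underlying class is $x\times x$, and its restriction to the diagonal is $\sum_i u^{k-i}Sq^ix$. Pulling it back by the equivariant map $z\mapsto(z,R(z))$, we get a class $\mathsf N(x)\in H_G^{2k}(M)$ with
\begin{equation}\label{eq: norm}
\overline{\mathsf N(x)}=x\cup R^*x,\qquad \mathsf N(x)|_L=\sum_{i=0}^k u^{k-i}Sq^i(x|_L).
\end{equation}
We need the following special case of the localization formula.

\begin{lemma}\label{lem: local}
If $\alpha\in H_G^{2n}(M)$ and $\alpha|_L=u^na$ with $a\in H^n(L)$, then $\langle\bar\alpha,[M]\rangle=\langle a,[L]\rangle$.
\end{lemma}

\begin{proof}
Let $\iota_!\colon H_G^n(L)\to H_G^{2n}(M)$ be the Gysin map. The class underlying $\iota_!a$ takes the value $\langle a,[L]\rangle$ on $[M]$. The normal bundle $N$ of $L$ has equivariant Euler class $e=\sum_iu^{n-i}w_i(N)$. Since $a$ has top degree, $(\iota_!a)|_L=ea=u^na$.

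Hence $\beta=\alpha-\iota_!a$ comes from $H_G^{2n}(M,L)$. This group equals $H^{2n}(M/G,L)$, because the action is free away from $L$. So $\bar\beta$ is pulled back by the quotient map. In an equivariant triangulation this map covers each top simplex of $M/G$ twice, and therefore $\langle\bar\beta,[M]\rangle=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec: proof}

The main theorem combines the following two results. The second one does not involve an involution.

\begin{theorem}\label{thm: identity}
Let $L=\Fix(R)$ be a real Lagrangian in $M$. For every partition $I$ and every $x\in H^{n-|I|}(M)$,
$$
\big\langle w_I(L)\cup x|_L,[L]\big\rangle=\big\langle c_I(M)\cup x\cup R^*x,[M]\big\rangle .
$$
\end{theorem}

\begin{theorem}\label{thm: flexible}
For closed Lagrangians $L_0,L_1\subset M$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $L_0$ and $L_1$ are Lagrangian cobordant.
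\item $L_0$ and $L_1$ define the same element of $\mathfrak N_n(M)$.
\item For all $P\in\cP$ and $x\in H^{n-\deg P}(M)$, the number $\langle P(w(L_j))\cup x|_{L_j},[L_j]\rangle$ does not depend on $j$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: identity}]
We first lift the mod 2 Chern classes to $H_G^*(M)$. Let $W_m\in H^m_G(M)$ be the equivariant Stiefel--Whitney classes of $TM$. Define $\tilde c_j\in H_G^{2j}(M)$ for $0\leqslant j\leqslant n$ recursively by
\begin{equation}\label{eq: lift}
W_{2j}=\sum_{i=0}^j\binom{n-i}{2j-2i}u^{2j-2i}\,\tilde c_i .
\end{equation}
The class underlying $\tilde c_j$ is $w_{2j}(M)$, which is the reduction of $c_j(M)$.

Along $L$ we have $TM=TL\oplus N$, where $R$ acts by $+1$ on $TL$ and by $-1$ on $N$. Since $L$ is Lagrangian, $N\cong TL$ as ordinary bundles. If $\xi_1,\dots,\xi_n$ are the Stiefel--Whitney roots of $TL$, then
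$$
\sum_mW_m|_L=\prod_{l=1}^n(1+\xi_l)(1+\xi_l+u)=\prod_{l=1}^n\big(1+u+u\xi_l+\xi_l^2\big)=\sum_{i=0}^n(1+u)^{n-i}e_i ,
$$
where $e_i$ is the $i$-th elementary symmetric function of the classes $u\xi_l+\xi_l^2$. Comparison with \eqref{eq: lift} and induction on $j$ give
\begin{equation}\label{eq: restriction}
\tilde c_j|_L=e_j\equiv u^jw_j(L)\mod H^{>j}(L)[u].
\end{equation}

Now put $\alpha=\tilde c_{i_1}\cdots\tilde c_{i_r}\,\mathsf N(x)\in H_G^{2n}(M)$, so that $\bar\alpha=c_I(M)\cup x\cup R^*x$. Since $H^{>n}(L)=0$, equations \eqref{eq: norm} and \eqref{eq: restriction} give $\alpha|_L=u^n\,w_I(L)\cup x|_L$. Lemma \ref{lem: local} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: flexible}]
We saw in Section \ref{sec: lagcob} that (i) implies (ii) and that (ii) implies (iii). Assume (iii).

Let $\Lambda\to Z$ be the union over $m$ of the bundles of Lagrangian subspaces of $\C^m\oplus TZ$. Its fibre is $U/O$, and it carries a stable tautological bundle $\gamma$. Put $T=\Lambda^{-\gamma}$. We identify $H^*(Z)$ with $H^*(M)$, and $L_j$ with $\{(j,0)\}\times L_j\subset Z$. The Gauss map
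$$
g_j\colon L_j\to\Lambda,\qquad z\mapsto\R\p_s\oplus T_zL_j,
$$
with the evident stable isomorphism $TL_j\cong g_j^*\gamma$, defines an element $\ell_j\in\pi_n(T)$.

We shall use twice the following fact. A map of connective spectra is a weak equivalence if it is an isomorphism on $\Z_2$-homology and both spectra have zero $\Z[\frac12]$-homology. Indeed, multiplication by $2$ is then invertible on the integral homology of the cofibre. This homology therefore equals the $\Z[\frac12]$-homology of the cofibre, which is zero.

\medskip\noindent
\emph{Step 1. We have $\ell_0=\ell_1$.}
By \eqref{eq: UO} and the Leray--Hirsch theorem, $H^*(T)$ is a free $H^*(M)$-module on the classes $w_J\Phi$, where $w_J$ runs over the square-free monomials in the $w_i(\gamma)$. By the Cartan formula, the subspaces
$$
\mathcal F^p=H^{\geqslant p}(M)\cdot H^*(T)
$$
form a finite filtration by $\cA$-submodules, and
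$$
\mathcal F^p/\mathcal F^{p+1}\cong H^p(M)\otimes H^*(T_0),
$$
with $\cA$ acting on the second factor only. Lemma \ref{lem: fibre}(1) then shows that $H^*(T)$ is a free $\cA$-module. A basis consists of the classes $xP\Phi$, where $x$ runs over a homogeneous basis of $H^*(M)$ and $P\in\cP$.

There are finitely many of these classes in each degree. They define a map to a wedge of Eilenberg--MacLane spectra,
\begin{equation}\label{eq: splitting}
T\longrightarrow\bigvee_{x,P}\Sigma^{\deg x+\deg P}H\Z_2,
\end{equation}
which is an isomorphism on $\Z_2$-cohomology and hence on $\Z_2$-homology. By the Thom isomorphism, $H_*(T;\Z[\frac12])$ is the homology of $\Lambda$ with coefficients in $\Z[\frac12]$ twisted by $w_1(\gamma)$. It vanishes by Lemma \ref{lem: fibre}(2) and the Serre spectral sequence of $\Lambda\to Z$. So \eqref{eq: splitting} is a weak equivalence. An element of $\pi_n(T)$ is thus determined by the values which the classes $xP\Phi$ of degree $n$ take on it. For $\ell_j$ these are the numbers in (iii).

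\medskip\noindent
\emph{Step 2. The cobordism can be chosen without symplectic area.}
The form $\Omega$ vanishes on $A=L_0\sqcup L_1\subset Z$ and so defines a class $[\Omega]\in H^2(Z,A;\R)$. Represent it by a map $\kappa\colon(Z,A)\to(K(\R,2),*)$, where $\R$ is discrete. Following the idea of \cite{RF}, we pass to the homotopy fibre $E$ of $\kappa$. A point of $E$ is a point $z\in Z$ together with a path from $\kappa(z)$ to $*$. Let $\Lambda'\to E$ be the pullback of $\Lambda$, and put $T'=(\Lambda')^{-\gamma}$. Constant paths lift $g_j$ to $\Lambda'$, and hence lift $\ell_j$ to an element $\ell_j'\in\pi_n(T')$.

The fibre $K(\R,1)$ of $\Lambda'\to\Lambda$ has the $\Z_2$-homology of a point, because $\R$ is a rational vector space. Thus $T'\to T$ is an isomorphism on $\Z_2$-homology. As $\Lambda'\to E$ has fibre $U/O$, the argument of Step 1 gives $H_*(T';\Z[\frac12])=0$. So $T'\to T$ is a weak equivalence, and $\ell_0'=\ell_1'$.

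By the Pontryagin--Thom theorem, we obtain a compact manifold $W$ with $\p W=A$, a map $F\colon W\to Z$ extending the inclusion of $A$, and for some $m$ a monomorphism with Lagrangian images
$$
\psi\colon\R^m\oplus TW\longrightarrow\C^m\oplus F^*TZ .
$$
Along $\p W$, the map $\psi$ is the sum of the inclusion $\R^m\subset\C^m$ and the map $\phi_\p$ which is the inclusion on $TL_j$ and sends a normal vector field to $\p_s$. This field points inward along $L_0$ and outward along $L_1$. Moreover, $F$ has a lift to $E$ which consists of constant paths over $\p W$. Such a lift is a null-homotopy of $\kappa\circ F$ relative to $\p W$. Therefore
\begin{equation}\label{eq: area}
F^*[\Omega]=0\quad\text{in }H^2(W,\p W;\R).
\end{equation}

\medskip\noindent
\emph{Step 3. We may take $m=0$.}
Fix a compatible almost complex structure on $Z$. The complex linear extension of $\psi$ is a section of the bundle of complex isomorphisms $\C^m\oplus(TW\otimes\C)\to\C^m\oplus F^*TZ$. Over $\p W$ it lies in the subbundle of maps of the form $\id\oplus\phi$. The pair of fibres $(\GL_{m+n+1}(\C),\GL_{n+1}(\C))$ is $(2n+2)$-connected, while $\dim W=n+1$. Hence $\phi_\p$ extends to a complex isomorphism $TW\otimes\C\to F^*TZ$ over $W$.

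Choose a metric on $W$ for which $\phi_\p$ is isometric. Then this isomorphism is unitary over $\p W$. The unitary part of its polar decomposition restricts to a monomorphism $\phi\colon TW\to F^*TZ$ which has Lagrangian images and extends $\phi_\p$.

\medskip\noindent
\emph{Step 4. Conclusion.}
Choose collars $[0,2\epsilon)\times L_0$ and $(1-2\epsilon,1]\times L_1$ in $W$. The factor $[0,1]\times\R$ of $Z$ is convex. So after a homotopy of $(F,\phi)$ relative to $\p W$, we may assume that $F$ is smooth, that it maps the interior of $W$ to the interior of $Z$, and that $F(s,z)=(s,0,z)$ and $\phi=dF$ on the collars.

By \eqref{eq: area}, Theorem \ref{thm: hprinciple} applies to these interiors, with $C$ the union of the closed collars of width $\epsilon$. We get a Lagrangian immersion $W\to Z$ which is standard on $C$. The closure of the complement of these collars is compact, so its image stays away from $\p Z$. The immersion is thus an immersed Lagrangian cobordism between $L_0$ and $L_1$. It can be made embedded as in Section \ref{sec: lagcob}, which proves (i).
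\end{proof}

\begin{proof}[Proof of Main Theorem]
Put $L_j=\Fix(R_j)$. By Theorem \ref{thm: identity}, the involutions have the same twisted Chern numbers if and only if all the numbers $\langle w_I(L_j)\cup x|_{L_j},[L_j]\rangle$ are independent of $j$. This condition follows from (ii) and implies (iii) in Theorem \ref{thm: flexible}. It is therefore equivalent to (i).
\end{proof}

\begin{corollary}\label{cor: unique}
Suppose that $H^*(M;\Z)$ is torsion-free and that the algebra $H^*(M;\R)$ is generated by $[\ow]$ and the Chern classes of $M$. Then all real Lagrangians in $M$ are Lagrangian cobordant. This applies to $\C P^n$, and to $\Gr_k(\C^m)$ for $m\neq 2k$.
\end{corollary}

\begin{proof}
An antisymplectic involution $R$ satisfies $R^*[\ow]=-[\ow]$ and $R^*c_j=(-1)^jc_j$. Hence it acts by $(-1)^j$ on $H^{2j}(M;\Z)$, and there is no cohomology in odd degrees. So $R$ acts trivially on $H^*(M;\Z_2)$, and the main theorem applies.

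The hypothesis is clear for $\C P^n$. The real cohomology of $\Gr_k(\C^m)$ is generated by the classes $\ch_j(S^*)$, where $S$ is the tautological bundle. From $\ch(TM)=\ch(S^*)(m-\ch(S))$ we get, for $j\geqslant1$,
$$
\ch_j(TM)\equiv\big(m-k-(-1)^jk\big)\ch_j(S^*)
$$
modulo decomposable elements. The coefficient is $m$ or $m-2k$, so it is nonzero.
\end{proof}

\begin{example}\label{ex: grass}
Complex conjugation and the quaternionic structure of $\C^6=\mathbb H^3$ induce antisymplectic involutions of $\Gr_2(\C^6)$. Their fixed point sets $\Gr_2(\R^6)$ and $\mathbb HP^2$ are Lagrangian cobordant by Corollary \ref{cor: unique}. By Oh \cite{Oh}, the Floer homology over $\Z_2$ of a real form of an irreducible compact Hermitian symmetric space is its singular homology. Here the ranks are $15$ and $3$. By Biran--Cornea \cite{BC}, this rank is preserved by monotone Lagrangian cobordisms of minimal Maslov number at least $2$. So the cobordisms in the main theorem cannot in general be chosen of this kind.
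\end{example}

\section{Homology classes and diffeomorphism types of real Lagrangians}\label{sec: classification}

\subsection{Homologous real Lagrangians}
The bound in Proposition \ref{prop: A} comes from the fact that the first nonconstant element of $\cP$ has degree $5$.

\begin{proof}[Proof of Proposition \ref{prop: A}]
Lagrangian cobordant Lagrangians are $\Z_2$-homologous. Conversely, let $L_0$ and $L_1$ be $\Z_2$-homologous real Lagrangians, with $n\leqslant6$. We check condition (iii) of Theorem \ref{thm: flexible}. By Lemma \ref{lem: fibre}, the elements of $\cP$ of degree at most $6$ are $1$ and one polynomial $P_5$ of degree $5$. The numbers for $P=1$ agree by assumption. For $n=5$, the only further number is a Stiefel--Whitney number of $L_j$, and it is independent of $j$ by Theorem \ref{thm: identity}. For $n=6$, the further numbers involve a class $x\in H^1(M)=0$. This proves the first statement.

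For the counterexamples, consider the Milnor hypersurface
$$
H=\{y_0z_0+y_1z_1+y_2z_2=0\}\subset\C P^2\times\C P^4
$$
and its real locus $K\subset\R P^2\times\R P^4$. Since $H$ is a $\C P^3$-bundle over $\C P^2$, we have $H_5(H)=0$, so $K$ is null-homologous. Let $a$ and $b$ generate $H^1(\R P^2)$ and $H^1(\R P^4)$. Then
$$
\langle\sigma_5(K),[K]\rangle=\big\langle\big(3a^5+5b^5-(a+b)^5\big)(a+b),[\R P^2\times\R P^4]\big\rangle=\binom62=1 \mod 2.
$$

Let $N$ be a closed symplectic manifold of dimension $2(n-5)$ with real Lagrangians $K_0$ and $K_1$ which are not $\Z_2$-homologous. Choose $x\in H^{n-5}(N)$ taking different values on them. The real Lagrangians $K\times K_j\subset H\times N$ are both null-homologous, but
$$
\big\langle\sigma_5(K\times K_j)\cup x,[K\times K_j]\big\rangle=\langle x,[K_j]\rangle
$$
depends on $j$. Hence they are not Lagrangian cobordant.

It remains to choose $N$. The antisymplectic involutions $(q,p)\mapsto(p,q)$ and $(q,p)\mapsto(q+p,-p)$ of $T^2$ fix circles in the classes $(1,1)$ and $(1,0)$. For any $n\geqslant6$ we can take $N=(T^2)^{n-5}$ and the powers of these two circles. For $n=7$ we can also take $N=S^2\times S^2$ with the antidiagonal sphere and the product of the equators, as in \cite{Kim}. In that case $H\times N$ is simply connected.
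\end{proof}

\subsection{Real Lagrangians in projective varieties}
The smooth real members of a linear system give real Lagrangians in one symplectic manifold, a standard fact which is used for instance in \cite{BC2}. To control their real loci we need the following refinement of the Nash--Tognoli theorem \cite{BT}.

\begin{theorem}[Benedetti--Tognoli]\label{thm: BT}
Every closed manifold is diffeomorphic to a nonsingular real algebraic set on which every real vector bundle is isomorphic to an algebraic one.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop: B}]
The condition is necessary by Kim's theorem. For the converse, we may assume $r\geqslant2$. Choose cobordisms from $L_j$ to $L_{j+1}$, with indices modulo $r$, and make them connected by interior connected sums. Gluing them cyclically gives a closed connected $(n+1)$-manifold $Y$ in which $L_1,\dots,L_r$ are $\Z_2$-homologous hypersurfaces. Hence there is one real line bundle $\lambda\to Y$ with smooth sections $s_1,\dots,s_r$, transverse to the zero section, such that $s_j^{-1}(0)=L_j$.

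By Theorem \ref{thm: BT} and resolution of singularities, we may assume that $Y$ is the real locus of a smooth variety $X\subset\C P^d$ defined over $\R$, and that $\lambda$ is algebraic. We keep only the connected component of $X$ which contains $Y$. Taking the closure of a divisor of $\lambda$, we get a line bundle $\cL$ on $X$, defined over $\R$, whose real part over $Y$ is $\lambda$. The section $Q=z_0^2+\dots+z_d^2$ trivializes $\mathcal O(2)$ over $Y$. After twisting by a power of $\mathcal O(2)$, we may therefore assume that $\cL$ is very ample.

Let $\zeta_1,\dots,\zeta_m$ be a real basis of the algebraic sections of $\cL$, and write $s_j=\sum_if_{ji}\zeta_i$ with $f_{ji}\in C^\infty(Y)$. The functions $z_az_b/Q$ embed $\R P^d$ in a Euclidean space. By the Weierstrass theorem, each $f_{ji}$ can be $C^1$-approximated by a function $p_{ji}/Q^e$, where $p_{ji}$ is a real homogeneous polynomial of degree $2e$. Multiplying by powers of $Q$, we can use the same $e$ for all $i$ and $j$. Then
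$$
\tilde s_j=\sum_ip_{ji}\zeta_i
$$
is a real algebraic section of the very ample bundle $\cL(2e)$, and $\tilde s_j/Q^e$ is $C^1$-close to $s_j$ on $Y$. So the zero set of $\tilde s_j$ in $Y$ is isotopic to $L_j$.

By Bertini's theorem, the sections of $\cL(2e)$ which are transverse to the zero section over $X$ form a nonempty Zariski open subset $\mathcal U\subset H^0(X,\cL(2e))$. This set is connected, and its real points are dense among the real sections. After a small perturbation we have $\tilde s_j\in\mathcal U$. The hypersurface $M_j=\tilde s_j^{-1}(0)\subset X$ is then smooth. It is connected because it is ample and $\dim_\C X\geqslant2$. Complex conjugation is an antisymplectic involution of $M_j$ for the Fubini--Study form, and its fixed point set is diffeomorphic to $L_j$.

Finally, a path in $\mathcal U$ from $\tilde s_1$ to $\tilde s_j$ gives a smooth isotopy from $M_1$ to $M_j$ through complex submanifolds of $\C P^d$. The Fubini--Study form pulls back to a path of cohomologous symplectic forms on $M_1$. By Moser's theorem, every $M_j$ is symplectomorphic to $M_1$.
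\end{proof}

\subsection{Real Lagrangians in $T^4\times S^2$ and $K3\times S^2$}
Let $\eta$ be a rotation invariant area form on the unit sphere $S^2\subset\R^3$. We reflect the fibres of $X\times S^2\to X$ in planes that vary with the base point. The next lemma makes this map antisymplectic by a coupling form argument. Its hypothesis lets us keep the size of the fibre fixed, however fast the planes vary.

\begin{lemma}\label{lem: twist}
Let $R_X$ be an antisymplectic involution of a closed symplectic $4$-manifold $(X,\ow_X)$, with fixed point set $C$. Let $\nu\colon X\to S^2$ be a smooth map such that
$$
\nu\circ R_X=\nu\qquad\text{and}\qquad\nu^*\eta\wedge\ow_X=0 .
$$
Then $(X\times S^2,\ow_X\oplus\eta)$ has an antisymplectic involution whose fixed point set is diffeomorphic to the unit circle bundle of $(\nu|_C)^*TS^2$. On real cohomology it acts as the product of $R_X$ and a reflection of $S^2$.
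\end{lemma}

\begin{proof}
Let $\eta_1$ and $\eta_2$ be the pullbacks of $\eta$ under the projections of $S^2\times S^2$. Consider the involution and the closed 2-form
$$
\rho(v,p)=\big(v,\,p-2\langle p,v\rangle v\big),\qquad\tau=\tfrac12(\eta_2-\rho^*\eta_2)
$$
on $S^2\times S^2$. Then $\rho^*\tau=-\tau$, and $\tau$ restricts to $\eta$ on each sphere $\{v\}\times S^2$. For fixed $p$, the map $v\mapsto p-2\langle p,v\rangle v$ factors through $\R P^2$ and so has degree zero. Hence $\rho^*[\eta_2]=-[\eta_2]$ and $[\tau]=[\eta_2]$.

For $t\in[0,1]$ we define forms on $X\times S^2$ by
$$
\tau_t=(\nu\times\id)^*\big((1-t)\eta_2+t\tau\big),\qquad\ow_t=\ow_X+\tau_t .
$$
The forms $\ow_t$ are closed and cohomologous, and $\ow_0=\ow_X\oplus\eta$. We have
$$
\ow_t^3=3\,\ow_X^2\wedge\tau_t+3\,\ow_X\wedge\tau_t^2+\tau_t^3 .
$$
The last term vanishes because $\tau_t$ is pulled back from a 4-manifold. Every 4-form on $S^2\times S^2$ is a function times $\eta_1\wedge\eta_2$. So the middle term is a function times $\ow_X\wedge\nu^*\eta\wedge\eta$, which is zero. The first term depends only on the restriction of $\tau_t$ to the spheres $\{z\}\times S^2$. Thus $\ow_t^3=3\,\ow_X^2\wedge\eta$, and every $\ow_t$ is symplectic. By Moser's theorem there is a diffeomorphism $\Psi$, isotopic to the identity, with $\Psi^*\ow_1=\ow_0$.

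Since $\nu\circ R_X=\nu$, the map
$$
R(z,p)=\big(R_X(z),\,p-2\langle p,\nu(z)\rangle\nu(z)\big)
$$
is an involution and satisfies $(\nu\times\id)\circ R=\rho\circ(\nu\times\id)$. It follows that $R^*\ow_1=-\ow_1$ and $R^*[\eta]=-[\eta]$. Its fixed point set is $\{(z,p)\mid z\in C,\ p\perp\nu(z)\}$, which is the stated circle bundle. The involution $\Psi^{-1}\circ R\circ\Psi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: C}]
In both cases we find an antisymplectic involution $R_X$, with connected orientable fixed surface $C$, and an $R_X$-invariant map $\pi\colon X\to B$ to a closed oriented surface, such that
\begin{equation}\label{eq: fibration}
\deg(\pi|_C)=\pm4,\qquad\pi^*\beta\wedge\ow_X=0\quad\text{for every 2-form $\beta$ on $B$}.
\end{equation}

For $X=T^4$ with $\ow_X=dq_1\wedge dp_1+dq_2\wedge dp_2$, let $R_X$ interchange $q_i$ and $p_i$ for $i=1,2$. Put $B=T^2$ and $\pi=(q_1+p_1,\,q_2+p_2)$. Then $C$ is the torus $\{q=p\}$, and \eqref{eq: fibration} is immediate.

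For the second case, let $X$ be the double cover of $\C P^1\times\C P^1$ branched along a smooth curve $C$ of bidegree $(4,4)$. This is a $K3$ surface. Let $R_X$ be the covering involution, and let $\pi\colon X\to\C P^1$ be induced by the first projection. A holomorphic symplectic form $\Theta$ on $X$ satisfies $R_X^*\Theta=-\Theta$, because $dR_X$ has complex determinant $-1$ along $C$. We take $\ow_X=\operatorname{Re}\Theta$. By Yau's theorem and hyperk\"ahler rotation, this is a K\"ahler form for another complex structure on $X$. The map $\pi|_C$ has degree $4$. The forms $\pi^*\beta$ have type $(1,1)$, so \eqref{eq: fibration} holds.

For $k\geqslant1$ choose a smooth map $f_k\colon B\to S^2$ of degree $k$, and apply Lemma \ref{lem: twist} to $\nu=f_k\circ\pi$. We obtain a real Lagrangian $L_k$ in $(X\times S^2,\ow_X\oplus\eta)$ which is a circle bundle over $C$ with Euler number $\pm8k$. By the Gysin sequence, the torsion subgroup of $H_1(L_k;\Z)$ is cyclic of order $8k$. So the $L_k$ are pairwise non-homotopy equivalent. Their involutions agree on real cohomology, and hence on integral cohomology, which is torsion-free.

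For the last statement we use $L_k\times\R P^m\subset X\times S^2\times\C P^m$. These are again distinguished by the order of the torsion in their first homology.
\end{proof}

\begin{remark}
Brendel--Kim--Moon \cite{BKM2} ask whether every antisymplectic involution of a projective variety is Hamiltonian isotopic to a real structure. Proposition \ref{prop: C} gives a negative answer in complex dimension three, even if the complex structure may vary. Take $T^4\times S^2$ with an integral product form $\ow$, and suppose that $R$ is antiholomorphic for some integrable $\ow$-compatible complex structure. Then $2[\ow]$ is the class of a real ample line bundle, whose Hilbert polynomial depends only on $\ow$. By Matsusaka's theorem \cite{Mat}, $\Fix(R)$ is the real locus of a variety of bounded degree in a projective space of bounded dimension. Such loci have finitely many topological types \cite[Section 9.3]{BCR}. Hence only finitely many of the $L_k$ arise in this way.
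\end{remark}

\end{document}
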